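# Quantitative and exact large deviations for nonlinear Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchini proved a sample-path large deviation principle (LDP) for two-colour urns with a continuous urn function. It determines probabilities up to a factor $e^{o(n)}$. We prove a local, quantitative form of this principle for any number of colours, with an error that is optimal up to a logarithm. For generic smooth two-colour urn functions we then determine the probabilities up to a factor $1+o(1)$, at all but finitely many endpoints. Finally, we prove Franchini's conjectured power law at interior repelling fixed points, as a local limit theorem for any number of colours.

## 1. Introduction

### 1.1 The model

Let $\Delta$ be the simplex of probability vectors in $\mathbb R^d$, $d\ge2$, let $|\cdot|$ be the $\ell^1$ norm, and let $\mathbb N=\{0,1,\dots\}$. Fix an urn function $\pi:\Delta\to\Delta$ and an initial composition $a\in\mathbb N^d\setminus\{0\}$. The vector of added balls starts at $X_0=0$ and evolves by
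$$\mathbb P(X_{n+1}=X_n+e_i\mid X_0,\dots,X_n)=\pi_i\Big(\frac{X_n+a}{n+|a|}\Big).$$

Let $Q$ be the set of Lipschitz paths $\varphi:[0,1]\to\mathbb R^d$ with $\varphi(0)=0$ and $\dot\varphi\in\Delta$ a.e. It is compact in the uniform norm. Let $\chi_n\in Q$ interpolate linearly the values $\chi_n(m/n)=X_m/n$. Put $H(p)=\sum p_i\log p_i$, $D(p\|q)=\sum p_i\log(p_i/q_i)$ and
$$\mathcal I(\varphi)=\int_0^1D\big(\dot\varphi(\tau)\,\|\,\pi(\varphi(\tau)/\tau)\big)\,d\tau,\qquad I(s;B)=\inf\{\mathcal I(\varphi):\varphi\in B,\ \varphi(1)=s\}.$$
Write $I(s)=I(s;Q)$, and call a path attaining $I(s)$ a *minimizer for $s$*. When $d=2$ we identify vectors with their first coordinates.

### 1.2 Previous results

*Logarithmic asymptotics.* For $d=2$ and continuous $\pi$, Franchini [F1, Theorems 1 and 4] obtained the LDP for $\chi_n$ with rate $\mathcal I$, and the estimate $\log\mathbb P(X_n=\lfloor sn\rfloor)=-nI(s)+o(n)$. Affine cases were treated earlier in [FGP, BMS]. Later work treats non-binary increments [F2] and solves the equation for the limiting cumulant generating function [F3].

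For $d\ge3$, Budhiraja, Waterbury and Zoubouloglou [BWZ], extending [BW], work in the wider setting of self-interacting chains. They prove the endpoint LDP for *affine* kernels and the upper bound for Lipschitz kernels. See also [Fa] for the multidimensional elephant random walk.

*Finer asymptotics.* The results I know concern special urn functions. Bercu, Bonnefont and Richou [BBR] prove sharp large deviations for descents of permutations, which form an affine urn. González Rangel [GR] finds the exact Laplace transform asymptotics of the elephant random walk, also an affine urn, and lists Bahadur–Rao estimates for it as open.

*The zero-rate region.* For $d=2$, the function $I$ vanishes between the extreme fixed points of $\pi$. Franchini [F1, §2.2.2] conjectured that an interval there has probability $n^{1-\pi'(z)+o(1)}$, where $z$ is the adjacent unstable fixed point. Jack [J] also predicts a power law. Oliveira [O] proved a power law of this kind for $\pi(y)=y^p/(y^p+(1-y)^p)$, using an exponential embedding special to balls-in-bins processes.

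### 1.3 New results

**A quantitative sample-path LDP.** Consider the condition

**(P)** $\pi_i(y)=y_i^{\beta_i}g_i(y)$, where $\beta_i\ge0$, $g_i$ is continuous and positive on $\Delta$, and $a_i\ge1$ whenever $\beta_i>0$.

This covers every continuous positive $\pi$, the classical Pólya urn, power feedback, and the majority urn $\pi(y)=3y^2-2y^3$. Let $B^r$ denote the closed $r$-neighbourhood of $B$ in $Q$.

**Theorem 1.** *Assume (P). There are $r_n\to0$ and $\varepsilon_n=o(n)$ such that, for all $n\ge2$, all $x\in\mathbb N^d$ with $|x|=n$, and all $B\subset Q$,*
$$\mathbb P(\chi_n\in B,\ X_n=x)\le e^{-nI(x/n;B^{r_n})+\varepsilon_n},\qquad \mathbb P(\chi_n\in B^{r_n},\ X_n=x)\ge e^{-nI(x/n;B)-\varepsilon_n}.$$
*Moreover, $\chi_n$ satisfies the LDP with good rate function $\mathcal I$, and $I$ is continuous.*

*If the $g_i$ are $\gamma$-Hölder, $0<\gamma\le1$, one can take*
$$r_n=Cn^{-\rho},\qquad \varepsilon_n=Cn^\rho\log n,\qquad \rho=\frac{2-\gamma}{2+\gamma}.$$
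*For every such $\gamma$, the exponent in $\varepsilon_n$ cannot be lowered, even for $d=2$, $B=Q$ and $0<\pi<1$.*

The statement in [F1] allows arbitrary zeros of $\pi$ and $1-\pi$, but some restriction is necessary. Take $\pi=0$ on $[0,0.4]$, $\pi=1$ on $[0.6,1]$, and $\pi$ linear in between. Under the initial condition of [F1] (unit mass with a uniform black fraction), the proportion lies outside $(0.4,0.6)$ after every step. Yet the line of slope $1/2$ has zero cost.

**Exact asymptotics.** Let $d=2$, $\pi\in C^4([0,1])$ and $0<\pi<1$. With $\operatorname{logit}p=\log\frac p{1-p}$, put
$$\theta=\operatorname{logit}\pi,\qquad f(y)=\theta'(y)(\pi(y)-y).$$
Minimizers will be described by the planar system
$$\dot y=v-y,\qquad \dot v=v(1-v)f(y).\tag{1.1}$$
We assume

**(G1)** All zeros of $f$ are simple, and $f(0)f(1)\ne0$.

The equilibria of (1.1) are the points $(z,z)$ with $f(z)=0$ or $z\in\{0,1\}$. The linearization there is
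$$\begin{pmatrix}-1&1\\ z(1-z)f'(z)&(1-2z)f(z)\end{pmatrix}.$$
Call $z$ a *well* if $f(z)=0<f'(z)$, or if $z\in\{0,1\}$ and $\pi'(z)>0$. Wells give saddles, and all other equilibria are sinks.

Let $\mu_z$ be the positive eigenvalue at a well $z$. The unstable manifold is locally a $C^3$ graph $v=v_z(y)$ with $v_z'(z)=1+\mu_z$. Follow each of its branches in $(0,1)^2$ for as long as $v\ne y$. This defines $v_z$ on an interval $O_z\ni z$ that is relatively open in $[0,1]$.

A *connection* is such a branch, issuing from a well $z'$, that converges to $(z,z)$ for another well $z\in(0,1)$ without meeting the diagonal. The curve $v=\pi(y)$ is invariant under (1.1), and it can carry connections that persist under perturbation of $\pi$. We exclude only the others:

**(G2)** Every connection lies on the curve $v=\pi(y)$.

On $O_z$, writing $v=v_z(y)$ and $\pi=\pi(y)$, define (by continuity at $y=z$)
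$$I_z(y)=y\log\frac v\pi+(1-y)\log\frac{1-v}{1-\pi},\qquad R_z=I_z-H,$$
$$c_z(y)=\theta'(y)\big[(v-\pi)(y+a_1-|a|y)-v(1-\pi)\big]-\tfrac12R_z''(y)(v-2vy+y^2),$$
$$A_z(y)=\exp\int_z^y\frac{c_z(r)-c_z(z)}{v_z(r)-r}\,dr.$$
The exponent $\alpha_z=\frac12-c_z(z)$ takes the following values.

| Type of well | $\alpha_z$ |
|---|---|
| fixed point with $\pi'(z)>1$ | $\pi'(z)$ |
| fixed point with $\pi'(z)<0$ | $1/2$ |
| critical point of $\pi$ | $\frac14\big(1+\sqrt{1+4z(1-z)f'(z)}\big)$ |
| $z=0$ | $\frac12+a_1\pi'(0)/(1-\pi(0))$ |
| $z=1$ | $\frac12+a_2\pi'(1)/\pi(1)$ |

**Theorem 2.** *Assume (G1) and (G2). There are constants $C_z\in(0,\infty)$, depending only on $\pi$, $a$ and $z$, with the following property.*

*Let $s\in(0,1)$ satisfy $\pi(s)\ne s$ and $\pi'(s)\ne0$. There are one or two minimizers for $s$. Each solves $\dot\varphi=v_z(\varphi/\tau)$ for a well $z$ with $I_z(s)=I(s)$. Let $B\subset Q$ contain at least one minimizer and have none on its boundary. Then, as $n\to\infty$ and $k/n\to s$,*
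$$\mathbb P(\chi_n\in B,\ X_n=k)\sim\sum_z\frac{C_zA_z(s)}{\sqrt{s(1-s)}}\;n^{-\alpha_z}e^{-nI_z(k/n)},\tag{1.2}$$
*where the sum is over the wells of the minimizers in $B$.*

*Conditions (G1) and (G2) hold on an open dense subset of $C^4([0,1];(0,1))$. They also hold whenever $\pi'$ has no zeros and $\pi'\ne1$ at the fixed points.*

Taking $B=Q$ gives the exact asymptotics of $\mathbb P(X_n=k)$. The power of $n$ is in general not the classical $-1/2$, and it can depend on the initial composition. The case $\pi(y)=1-p+(2p-1)y$, with $0<p<1$ and $p\neq1/2$, gives the local Bahadur–Rao estimate for the elephant random walk.

**The zero-rate region.** Derivatives of maps on $\Delta$ are regarded as linear maps of $T=\{y:\sum y_i=0\}$.

**Theorem 3.** *Let $d\ge2$ and let all $a_i\ge1$. On the interior of $\Delta$, let $\pi$ be positive and locally $C^{1,\eta}$ for some $\eta>0$. Let $z$ be an interior fixed point such that all eigenvalues of $\pi'(z)$ have real part greater than $1$, and put $b=\operatorname{tr}\pi'(z)$.*

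*Let $\Phi_t$ be the flow of $\dot y=y-\pi(y)$ in the interior of $\Delta$, and let $\Omega$ be the basin of attraction of $z$ for this flow. There is $C\in(0,\infty)$ such that, locally uniformly in $x/n\in\Omega$,*
$$\mathbb P(X_n=x)\sim Cn^{-b}A(x/n),\qquad A(y)=\exp\int_0^\infty\big(b-\operatorname{tr}\pi'(\Phi_ty)\big)dt.$$

For $d=2$, $\Omega$ is the largest open subinterval of $(0,1)$ containing $z$ and no other fixed point. Summing over a nondegenerate interval $[s_1,s_2]\subset\Omega$ gives
$$\mathbb P(s_1<X_n/n<s_2)\sim C\,n^{1-\pi'(z)}\int_{s_1}^{s_2}A(y)\,dy .$$
This proves Franchini's conjecture, in a sharper form, for $C^{1,\eta}$ urn functions and interior fixed points with $\pi'(z)>1$. For the majority urn, $b=3/2$ and $A(y)=(4y(1-y))^{-3/2}$. At boundary fixed points the conjectured exponent must be corrected (Section 4). We do not treat the neutral case $\pi'(z)=1$.

**Methods.** Theorem 1 uses the method of types on blocks of growing length. Theorems 2 and 3 combine a WKB ansatz with a Feynman–Kac representation that runs backwards in time. One step uses the path switching of Karlin and McGregor [KM]. For monotone branches of $\pi$, an equation equivalent to (1.1) and the function $e^{-U}$ of Section 2 also appear in [F3].

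Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

We use unscaled paths $\psi(t)=n\varphi(t/n)$, $0\le t\le n$. A *lattice path* is one whose slope on each interval $(m,m+1)$ is a basis vector. Put $h=(\log g_i)_i$ and $x=\psi(n)$. Then
$$\mathcal I_n(\psi):=n\mathcal I(\varphi)=\int_0^nH(\dot\psi)\,dt-S(\psi),$$
where
$$S(\psi)=\int_0^n\dot\psi\cdot h(\psi/t)\,dt-\int_0^n(\beta\cdot\dot\psi)\log t\,dt+\sum_i\beta_i(x_i\log x_i-x_i).\tag{2.1}$$

Let $\omega$ be a concave, strictly increasing modulus of continuity for $h$. For a lattice path $\Gamma$ and $t\in(m,m+1]$, the points $(\Gamma(m)+a)/(m+|a|)$ and $\Gamma(t)/t$ differ by $O(1/(m+1))$. Also $\sum_{k<x_i}\log(k+a_i)=x_i\log x_i-x_i+O(\log n)$ when $a_i\ge1$. Hence
$$\log\mathbb P(X\text{ follows }\Gamma)=S(\Gamma)+O\Big(\log n+\sum_{m=1}^n\omega(1/m)\Big).\tag{2.2}$$

**Blocks.** Put $t_0=0$, $t_1=1$ and $\ell_0=1$. For $j\ge1$ let $t_{j+1}=t_j+\ell_j$, where $\ell_j\ge1$ is the largest integer with
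$$\ell_j\,\omega(\delta_j)\le\omega(1),\qquad \delta_j=\sqrt{\ell_j}/t_j.$$
These lengths tend to infinity, and concavity of $\omega$ gives $\ell_j^{3/2}\le t_j$. Shorten the last block so that it ends at $n$; both inequalities persist. Then
$$L_n:=\log n+\sum_j\log(1+\ell_j)=o(n),\qquad r_n:=\frac{2\max_j\ell_j+2d}{n}\to0,$$
and the error in (2.2) is $O(L_n)$.

If $\omega(\delta)=C\delta^\gamma$, the unshortened lengths are $\lfloor t_j^{1-\rho}\rfloor$. Then $L_n=O(n^\rho\log n)$ and $r_n=O(n^{-\rho})$. It therefore suffices to prove the two bounds with $\varepsilon_n=CL_n$.

**Stability of $S$.** Suppose that $\psi(n)=\tilde\psi(n)$ and that $|\psi-\tilde\psi|\le2d$ at every $t_j$. Let $E_j$ be the maximum of $|\psi-\tilde\psi|$ on block $j$. We claim that
$$|S(\psi)-S(\tilde\psi)|\le C\sum_j\big(1+E_j/\sqrt{\ell_j}\big).\tag{2.3}$$

Block $0$ contributes $O(1)$. On block $j\ge1$, replace $h$ componentwise by
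$$h^{(j)}(y)=\min_{y'}\Big\{h(y')+\frac{\omega(\delta_j)}{\delta_j}|y-y'|\Big\}.$$
This function is within $C/\ell_j$ of $h$, so the replacement costs $O(1)$. Its Lipschitz constant is at most $Ct_j\ell_j^{-3/2}$. The difference of the first terms of (2.1) on the block becomes
$$\int\dot\psi\cdot\big[h^{(j)}(\psi/t)-h^{(j)}(\tilde\psi/t)\big]dt+\int(\dot\psi-\dot{\tilde\psi})\cdot h^{(j)}(\tilde\psi/t)\,dt.$$
The first integral is $O(E_j/\sqrt{\ell_j})$. The second is $O(1+E_j/\sqrt{\ell_j})$, by integration by parts and $|\frac d{dt}(\tilde\psi/t)|\le2/t_j$.

The second terms of (2.1) differ by $\int_0^n\beta\cdot(\psi-\tilde\psi)\,dt/t$. Block $j\ge1$ contributes at most $C\ell_jE_j/t_j\le CE_j/\sqrt{\ell_j}$ to this integral. The third terms agree, so (2.3) follows.

**Skeletons.** The *skeleton* of a path is its linear interpolation at the times $t_j$. Let $\zeta$ be the skeleton of a lattice path, with slopes $p_j$. By the multinomial estimate, the number of lattice paths with skeleton $\zeta$ is $\exp(-\sum\ell_jH(p_j)+O(L_n))$.

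Choose one of these paths uniformly. Its blocks are independent. Block $j$ consists of i.i.d. steps with law $p_j$, conditioned on an event of probability at least $(1+\ell_j)^{-d}$. Let $E_j$ be its maximal distance from $\zeta$. Hoeffding's inequality and a sum over the times in the block give
$$\mathbb E\,e^{CE_j/\sqrt{\ell_j}}\le C'(1+\ell_j)^{d+1}.$$
Combining this with (2.2) and (2.3), and using Jensen's inequality for the lower bound, we obtain
$$\mathbb P(X\text{ has skeleton }\zeta)=\exp\big(-\mathcal I_n(\zeta)+O(L_n)\big).\tag{2.4}$$
There are $e^{O(L_n)}$ such skeletons, and each path is within $nr_n$ of its own. This proves the upper bound.

**Lower bound.** Let $\psi$ be any path ending at $x\in\mathbb N^d$. Order the balls $(i,k)$, $1\le k\le x_i$, by the first time at which $\psi_i$ reaches $k$. The resulting lattice path $\Gamma$ ends at $x$ and satisfies $\Gamma_i(m)\ge\lfloor\psi_i(m)\rfloor$. Hence $|\Gamma(m)-\psi(m)|\le2d$ at all integer times. Let $\zeta$ be the skeleton of $\Gamma$.

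Let $q_j$ be the mean slope of $\psi$ on block $j$, and let $E_j$ be the maximal distance there between $\psi$ and its own skeleton. By Pinsker's inequality and Cauchy–Schwarz,
$$\int_{t_j}^{t_{j+1}}H(\dot\psi)\,dt-\ell_jH(q_j)=\int_{t_j}^{t_{j+1}}D(\dot\psi\|q_j)\,dt\ge\frac{E_j^2}{2\ell_j}.$$
Also $\ell_j|H(p_j)-H(q_j)|\le C\log(1+\ell_j)$, because $\ell_j|p_j-q_j|\le4d$. So (2.3) gives
$$\mathcal I_n(\zeta)-\mathcal I_n(\psi)\le CL_n+\sum_j\Big(\frac{CE_j}{\sqrt{\ell_j}}-\frac{E_j^2}{2\ell_j}\Big)\le C'L_n.$$
Every path with skeleton $\zeta$ is within $nr_n$ of $\psi$. Thus (2.4) proves the lower bound.

**The LDP.** Uniform convergence in $Q$ implies weak-$*$ convergence of derivatives in $L^\infty$. By (2.1) with $n=1$, the functional $S$ is therefore continuous, and $\mathcal I$ is lower semicontinuous. Summing over endpoints and using compactness gives the LDP upper bound.

Every $s'\in\Delta$ near $\varphi(1)$ is the endpoint of a path $(1-t)\varphi(\tau)+t\tau q$ with $q\in\Delta$ and $t$ small. By convexity of $H$ and continuity of $S$, this path has cost at most $\mathcal I(\varphi)+o(1)$ as $s'\to\varphi(1)$. This gives the LDP lower bound. It also shows that $I$, which is lower semicontinuous by compactness, is continuous.

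**Optimality of $\rho$.** For $d=2$ and $0<\pi<1$, put
$$\Theta(y)=\int_0^y\theta,\qquad U(y)=\Theta(y)-y\theta(y)-\log(1-\pi(y)).$$
Differentiating $t\Theta(\psi/t)$ gives
$$S(\psi)=n\Theta(\psi(n)/n)-\int_0^nU(\psi/t)\,dt.\tag{2.5}$$
If $\pi$ is absolutely continuous, then $U'=\theta'(\pi-y)=f$ a.e.

Take $\pi(y)=\frac18+\frac18\max(0,1-|4y-2|^\gamma)$. On $[1/4,3/4]$ we have $\pi(y)-y\le-1/8$, and elsewhere $\pi$ is constant. Hence
$$U(y)-U(\tfrac12)\ge\tfrac18|\theta(y)-\theta(\tfrac12)|\ge\kappa|y-\tfrac12|^\gamma .$$
In particular $I(\frac12)=-\log2+U(\frac12)-\Theta(\frac12)$. For even $n$, (2.2) and (2.5) give
$$\mathbb P(X_n=n/2)\,e^{nI(1/2)}\le e^{C(n^{1-\gamma}+\log n)}\;\mathbb E\exp\Big(-\kappa n^{-\gamma}\int_0^n|\psi(t)-t/2|^\gamma dt\Big),$$
where $\psi$ is now the path of fair coin tosses.

Cut time into blocks of length $\ell=\lceil n^{1-\rho}\rceil$, so that $\ell^{1+\gamma/2}\sim n^\gamma$. Bound the integral over each full block below by its infimum over vertical translates of the path. These infima are i.i.d. By Donsker's theorem, after division by $\ell^{1+\gamma/2}$ they converge in law to a strictly positive variable. So the expectation is at most $e^{-\kappa n^\rho}$. Since $1-\gamma<\rho$, we get
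$$\log\mathbb P(X_n=n/2)+nI(1/2)\le-\kappa n^\rho$$
for large even $n$. ∎

## 3. A transport lemma

The lemma of this section has the following data.

- $\Omega$ is an open subset of the affine hull of $\Delta$. The map $v$, from $\Omega$ to this hull, is locally $C^{1,\eta}$, and $c:\Omega\to\mathbb R$ is locally $C^\eta$. We may assume $0<\eta\le1/2$.
- $z\in\Omega\cap\Delta$ satisfies $v(z)=z$, and all eigenvalues of $v'(z)$ have real part greater than $1$. Either $z$ is interior to $\Delta$, or $d=2$.
- The flow $\Phi_t$ of $\dot y=y-v(y)$ preserves $\Omega$ for $t\ge0$, and all its orbits in $\Omega$ converge to $z$.
- $O\ni z$ is relatively open in $\Delta$, with $\overline O\subset\Omega$ and $\Phi_tO\subset O$ for $t\ge0$.

Put $\mathcal O=\{x\in\mathbb N^d\setminus\{0\}:x/|x|\in O\}$.

**Lemma 4.** *Suppose $u\ge0$ satisfies the following, uniformly over $x\in\mathcal O$ with $n=|x|$ large.*

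1. *$0<u(x)=\sum_iw_i(x)u(x-e_i)$, where $w_i(x)\ge0$, and $w_i(x)=0$ if $x_i=0$.*
2. *$w_i(x)=v_i(x/n)(1+O(1/n))$, and $w(x):=\sum_iw_i(x)=1+c(x/n)/n+O(n^{-1-\eta})$.*
3. *$u(x-e_i)\le e^{o(n)}$ whenever $x-e_i\in\mathbb N^d\setminus\mathcal O$.*

*Then there is $C_*\in(0,\infty)$ such that, locally uniformly in $x/n\in O$,*
$$u(x)\sim C_*n^{c(z)}A(x/n),\qquad A(y)=\exp\int_0^\infty\big(c(\Phi_ty)-c(z)\big)dt.$$

*Proof.* Fix a compact $K\subset O$ containing a neighbourhood of $z$ in $\Delta$. All estimates will be uniform in $x/n\in K$.

Define a backward chain by $Y_n=x$ and $Y_{m-1}=Y_m-\xi_m$, where $\xi_m=e_i$ with probability $w_i(Y_m)/w(Y_m)$. Put $y_m=Y_m/m$. Stop at the first level $\sigma$ at which $y_\sigma\notin O$ or $\sigma=n_0$, where $n_0$ is a large constant chosen below. Set
$$Z_{k,l}=\prod_{k<m\le l}w(Y_m)\Big(\frac{m-1}m\Big)^{c(z)}.$$
Iterating hypothesis 1 gives
$$n^{-c(z)}u(x)=\mathbb E_x\Xi,\qquad \Xi=\sigma^{-c(z)}u(Y_\sigma)Z_{\sigma,n}.\tag{3.1}$$

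**Step 1: the chain follows the flow.** The point $z$ is a hyperbolic sink. So on compact subsets of $\Omega$ we have $|\Phi_ty-z|+\|\Phi_t'(y)\|\le Ce^{-\kappa t}$. Variation of constants in the linearized equation then shows that $\Phi_t'$ is $\eta$-Hölder there, uniformly in $t\ge0$.

For $j>\sigma$, put $\bar\xi_j=\mathbb E[\xi_j\mid Y_j]-\xi_j$. Then
$$y_{j-1}=y_j+\frac{y_j-\xi_j}{j-1}=\Phi_{\log(j/(j-1))}y_j+\frac{\bar\xi_j}j+O(j^{-2}).$$
Apply $\Phi_{\log((j-1)/m)}$, expand to first order, and sum over $m<j\le n$. With $\bar y_m=\Phi_{\log(n/m)}(x/n)$, we obtain on $\{\sigma\le m\}$
$$y_m-\bar y_m=M_m+O(m^{-\eta}),\qquad M_m=\sum_{m<j\le n}\mathbf 1_{\{j>\sigma\}}B_{j,m}\frac{\bar\xi_j}j .$$
The matrices $B_{j,m}$ are bounded and determined by $Y_j$. Azuma's inequality gives $\mathbb P(|M_m|>t)\le Ce^{-\kappa mt^2}$. Consequently $\nu_m=m^\eta|y_m-\bar y_m|\mathbf 1_{\{\sigma\le m\}}$ satisfies $\mathbb P(\nu_m>t)\le Ce^{-\kappa t^2}$. Also, for each $\delta>0$,
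$$\mathbb P(\sigma\le m,\ |y_m-\bar y_m|>\delta)\le C_\delta e^{-\kappa_\delta m}.\tag{3.2}$$

The points $\bar y_m$ stay in a fixed compact subset of $O$. Therefore
$$\mathbb P(\sigma=m,\ y_\sigma\notin O)\le Ce^{-\kappa m}.\tag{3.3}$$
These constants do not depend on $n_0$. Fix $n_0$ so large that $\mathbb P(y_\sigma\notin O)\le1/2$. This step used only the assumptions on the weights.

**Step 2: moments.** For $\sigma\le k\le l\le n$, hypothesis 2 gives
$$\log Z_{k,l}=\sum_{k<m\le l}\frac{c(\bar y_m)-c(z)}m+O\Big(\sum_{k<m\le l}(1+\nu_m)m^{-1-\eta^2}\Big).\tag{3.4}$$
The first sum is bounded, since $|c(\bar y_m)-c(z)|\le C(m/n)^\kappa$. The second sum, even taken over all $m\le n$, has bounded exponential moments of every order. This follows from Jensen's inequality with weights proportional to $m^{-1-\eta^2}$. By hypothesis 3 and (3.3), all moments of $\sigma^{-c(z)}u(Y_\sigma)$ are bounded too.

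Thus $\Xi$ and the variables
$$\Xi_L=\mathbf 1_{\{\sigma<L\}}\,\sigma^{-c(z)}u(Y_\sigma)Z_{\sigma,L},\qquad n_0<L\le n,$$
are bounded in $L^2$, uniformly in $L$ and $x$.

Moreover $\mathbb E_x\Xi$ is bounded away from zero. Indeed, $\log Z_{\sigma,n}$ is tight, and with probability at least $1/2$ the chain stops at one of the finitely many points of $\mathcal O$ at level $n_0$, where $u>0$.

For $k=L$ fixed and $l=n\to\infty$, the first sum in (3.4) is a Riemann sum equal to $\log A(x/n)+o(1)$. The second has mean $O(L^{-\eta^2})$. We also have $\Xi=\Xi_LZ_{L,n}$ outside an event of probability $O(e^{-\kappa L})$. Uniform integrability therefore gives
$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{x/n\in K}\Big|\frac{u(x)}{n^{c(z)}A(x/n)}-\mathbb E_x\Xi_L\Big|=0.\tag{3.5}$$

**Step 3: the chain forgets its starting point.** Consider chains $Y,\tilde Y$ started at $x,\tilde x$, at levels $n,\tilde n$. Give $Y_L$ a cemetery value if $\sigma\ge L$, and likewise for $\tilde Y_L$. We claim that the total variation distance between the laws of $Y_L$ and $\tilde Y_L$ tends to $0$ when first $n,\tilde n\to\infty$ and then $L\to\infty$.

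By the eigenvalue assumption, there are a Euclidean norm on $T$ and a ball $\mathcal B$ about $z$, with $\mathcal B\cap\Delta\subset O$, such that
$$\langle y-\tilde y,v(y)-v(\tilde y)\rangle\ge(1+\kappa_0)\|y-\tilde y\|^2\quad\text{on }\mathcal B$$
for some $\kappa_0>0$. Put $n_1=\lfloor\epsilon\min(n,\tilde n)\rfloor$, with $\epsilon$ small and fixed. By (3.2) and (3.3), with probability $1-O(e^{-\kappa L})$ both chains are unstopped and have proportions in $\mathcal B$ at all levels in $[L,n_1]$.

*Suppose $z$ is interior.* Below level $n_1$, couple each pair of steps maximally, and put $V_m=Y_m-\tilde Y_m$. While both proportions are in $\mathcal B$, the steps differ with probability at most $C(1+\|V_m\|)/m$. Hence
$$\mathbb E\big[\|V_{m-1}\|^2\mid Y_m,\tilde Y_m\big]\le\Big(1-\frac{2+2\kappa_0}m\Big)\|V_m\|^2+\frac{C(1+\|V_m\|)}m\le\Big(1-\frac{2+\kappa_0}m\Big)\|V_m\|^2+\frac{C'}m .$$
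Iterating,
$$\mathbb E\big[\|V_m\|^2;\text{ both in }\mathcal B\text{ at all levels in }[m,n_1]\big]\le C+Cn_1^2(m/n_1)^{2+\kappa_0}.$$
For fixed $m$, the last term vanishes as $n,\tilde n\to\infty$.

Fix an integer $q$ and take $m=L+q$. In our iterated limit, $V_{L+q}$ is tight, with bounds independent of $q$, and both proportions at level $L+q$ tend to $z$ in probability. The next $q$ steps of each chain therefore approach, in total variation, $q$ i.i.d. steps with law $z$.

The multinomial$(q,z)$ law and its translate by a fixed vector of $T\cap\mathbb Z^d$ have total variation distance tending to $0$ as $q\to\infty$. For the vector $e_i-e_j$, this reduces to a shift of a binomial law by conditioning on the other coordinates; the general case follows by the triangle inequality. Letting $q\to\infty$ last proves the claim.

*Suppose $d=2$ and $z$ is a vertex*, say $z_1=0$. In $\mathcal B$ and for large $m$, hypothesis 2 shows that colour $1$ is removed with probability at least $(1+\kappa_0/2)Y_{m,1}/m$. So the expectation of $Y_{L,1}$, on the event of staying in $\mathcal B$, is at most $Cn_1(L/n_1)^{1+\kappa_0/2}$, which tends to $0$. Both chains are thus at $Lz$ with probability tending to $1$, and the claim follows.

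**Conclusion.** Given $Y_L$, the law of $\Xi_L$ does not depend on $x$. By Step 3 and the $L^2$ bound, $\mathbb E_x\Xi_L-\mathbb E_{\tilde x}\Xi_L\to0$ in the iterated limit. By (3.5), the ratio $u(x)/(n^{c(z)}A(x/n))$ is uniformly Cauchy as $n\to\infty$. Its limit is positive and finite by Step 2. ∎

## 4. Proof of Theorem 3

Given a compact $K\subset\Omega$, choose an open set $V\supset K\cup\{z\}$ with compact closure in $\Omega$. Put $O=\bigcup_{t\ge0}\Phi_tV$. This set is open and forward invariant, and its closure is a compact subset of $\Omega$.

Let $u(x)=\mathbb P(X_{|x|}=x)$, so that $0<u\le1$. With $n=|x|$ and $y=x/n$, the recursion of Lemma 4 holds with
$$w_i(x)=\pi_i\Big(\frac{x-e_i+a}{n-1+|a|}\Big)=\pi_i(y)+\frac1n\pi_i'(y)\big[y-e_i+a-|a|y\big]+O(n^{-1-\eta}).$$
We have $\sum_i\pi_i'(y)=0$ on $T$. Also $\sum_i\pi_i'(y)[e_i-y]=\operatorname{tr}\pi'(y)$, because $e_i\mapsto e_i-y$ defines a projection of $\mathbb R^d$ onto $T$. So Lemma 4 applies with $v=\pi$ and $c=-\operatorname{tr}\pi'$. ∎

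**Boundary fixed points.** Let $d=2$ and $a_1,a_2\ge1$. Let $\pi(y)=yg(y)$, with $g\in C^2$, $g(0)=b>1$, and $0<\pi<1$ on $(0,1)$. The function $u=\mathbb P(X_n=k)\,k!/(k+a_1-1)!$ is at most $1$ and satisfies the recursion with
$$w_1=\frac k{n-1+|a|}\,g\Big(\frac{k-1+a_1}{n-1+|a|}\Big),\qquad w_2=1-\pi\Big(\frac{k+a_1}{n-1+|a|}\Big).$$
Lemma 4 applies with $z=0$, $v=\pi$ and $c(0)=-a_1b$. So a nondegenerate compact interval strictly between $0$ and the next fixed point has probability asymptotic to $Cn^{a_1(1-b)}$. This agrees with the conjectured exponent $1-b$ only when $a_1=1$.

## 5. Proof of Theorem 2

### 5.1 Minimizers

By (2.5),
$$\mathcal I(\varphi)=\int_0^1\big[H(\dot\varphi)+U(\varphi/\tau)\big]d\tau-\Theta(\varphi(1)),\qquad U'=f.$$
Let $\varphi$ be a minimizer for $s\in(0,1)$, and put $P(\tau)=\int_\tau^1f(\varphi(r)/r)\,dr/r=O(|\log\tau|)$. Move from $\varphi$ towards any $\tilde\varphi\in Q$ with the same endpoint. Convexity of $H$, differentiation of the $U$ term and Fubini's theorem give
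$$\int_0^1\big[H(\dot{\tilde\varphi})+P\dot{\tilde\varphi}\big]d\tau\ge\int_0^1\big[H(\dot\varphi)+P\dot\varphi\big]d\tau .$$
This strictly convex problem has the unique solution $\operatorname{logit}\dot\varphi=\text{const}-P$, with the constant fixed by the endpoint. Hence $(y,v)=(\varphi/\tau,\dot\varphi)$, as a function of $t=\log\tau\le0$, solves (1.1) in $(0,1)^2$.

Put $J(y,v)=D(y\|\pi(y))-D(y\|v)$, so that $I_z(y)=J(y,v_z(y))$. Along any orbit of (1.1), direct differentiation gives
$$\dot J=(v-y)\big(\operatorname{logit}v-\theta(y)\big),\qquad \frac d{dt}(e^tJ)=e^tD(v\|\pi(y)).\tag{5.1}$$
If the orbit stays in $(0,1)^2$ for all $t\le0$, then $\operatorname{logit}v=O(1+|t|)$. So $e^tJ\to0$ as $t\to-\infty$, and $J(y(0),v(0))$ is the cost of the corresponding path. Rescaled initial pieces of minimizers are minimizers. Therefore, along every minimizer,
$$I(y)=D(y\|\pi(y))-D(y\|v).\tag{5.2}$$

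This has the following consequence.

$(*)$ *If $y\in(0,1)$ and $I(y)=D(y\|\pi(y))$, then $f(y)=0$, and every minimizer passing through the proportion $y$ is a straight line.*

Indeed, the line of slope $y$ is then a minimizer, so it solves (1.1) and $f(y)=0$. By (5.2), any minimizer through $y$ has $v=y$ there, so it sits at an equilibrium.

Now let $f(s)\ne0$. By (5.2) and $(*)$, a minimizer for $s$ never meets the diagonal, so $y(t)$ is strictly monotone. It converges to some $z$ as $t\to-\infty$. Since $\ddot y$ is bounded, $\dot y\to0$, and the orbit tends to the equilibrium $(z,z)$. A nonconstant orbit cannot tend to a sink in backward time. So $z$ is a well, $s\in O_z$, and $I=I_z$ on the closed interval between $z$ and $s$.

Equation (5.2) allows at most one value of $v(0)$ on each side of $s$. So there are at most two minimizers, one from each side.

**Lemma 5.** *Suppose a nonconstant minimizing orbit issues from the well $z$. Then at least one of the following holds:*

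*(A) $I=I_z$ on a neighbourhood of $z$ in $[0,1]$;*

*(B) $\pi(z)=z$ and $\pi'(z)<0$.*

*Proof.* By exchanging the colours, assume the orbit moves to the right. If $z=0$, then (A) holds. Otherwise $z$ is interior and $I(z)=I_z(z)=D(z\|\pi(z))$.

Consider minimizers for points $s_j\uparrow z$ with $f(s_j)\neq0$. If one of them issues from $z$, then (A) holds. By $(*)$, none issues from a well to the right of $z$.

In the remaining case, infinitely many issue from the same well $z'<z$. Then $I=I_{z'}$ on $[z',z)$. By (5.2) and continuity of $I$, we have $D(y\|v_{z'}(y))\to0$ as $y\uparrow z$. So this branch is a connection, and (G2) gives $\pi(y)=v_{z'}(y)>y$ on $(z',z)$. Hence $\pi(z)=z$ and $\pi'(z)\le1$. Since
$$0<z(1-z)f'(z)=\pi'(z)(\pi'(z)-1),$$
we get (B). ∎

### 5.2 The backward weights

Fix a well $z$, and write $v=v_z$, $R=R_z$ and $c=c_z$. By (5.1),
$$R'=\log\frac vy-\log\frac{1-v}{1-y}-\theta .$$
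Thus $R\in C^3(O_z)$. This includes boundary wells: for $z=0$, the ratio $v(y)/y$ extends to a positive $C^2$ function, and similarly for $z=1$. The formulas for $R$ and $R'$ give
$$y\pi e^{R+(1-y)R'}=v,\qquad(1-y)(1-\pi)e^{R-yR'}=1-v.\tag{5.3}$$

Put
$$p_n(k)=\mathbb P(X_n=k),\qquad W_n(k)=\binom nke^{-nR(k/n)}\ge\frac{e^{-nI_z(k/n)}}{n+1}.$$
With $y=k/n$, the forward equation for $p_n$ shows that $u=p/W$ satisfies the recursion of Lemma 4 with
$$w_1=y\,\pi\Big(\frac{k-1+a_1}{n-1+|a|}\Big)e^{nR(y)-(n-1)R(\frac{k-1}{n-1})},$$
$$w_2=(1-y)\Big[1-\pi\Big(\frac{k+a_1}{n-1+|a|}\Big)\Big]e^{nR(y)-(n-1)R(\frac k{n-1})}.$$
Here $w_1=0$ if $k=0$, and $w_2=0$ if $k=n$. Taylor's formula and (5.3) give, locally uniformly on $O_z$,
$$w_1=v\Big[1+\frac1n\Big(\frac{\pi'}\pi(y-1+a_1-|a|y)-\frac{(1-y)^2}2R''\Big)+O(n^{-2})\Big],$$
$$w_2=(1-v)\Big[1-\frac1n\Big(\frac{\pi'}{1-\pi}(y+a_1-|a|y)+\frac{y^2}2R''\Big)+O(n^{-2})\Big].$$
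Their sum is $1+c(y)/n+O(n^{-2})$, and $c\in C^1$.

So hypothesis 2 of Lemma 4 holds. We take $\Omega=O_z$, extending $v$ and $c$ slightly past $z$ if $z\in\{0,1\}$. The flow of $y-v(y)$ moves monotonically towards $z$, and the amplitude in the lemma is $A_z$.

We can now verify the table of exponents. At an interior well,
$$R''(z)=\frac{\mu_z}{z(1-z)}-\theta'(z),\qquad \mu_z(1+\mu_z)=z(1-z)f'(z).$$
Since $\pi(z)=z$ or $\pi'(z)=0$, substitution gives $c(z)=-(\mu_z+\pi'(z))/2$. At a fixed point, $\mu_z$ is whichever of $\pi'(z)-1$ and $-\pi'(z)$ is positive. At boundary wells, $c(0)=-a_1\pi'(0)/(1-\pi(0))$ and $c(1)=-a_2\pi'(1)/\pi(1)$.

### 5.3 Asymptotics along a minimizer

Let a minimizer for $s$ issue from $z$, say with $z<s$. We claim that, for some $C_z'\in(0,\infty)$,
$$p_n(k)\sim C_z'\,W_n(k)\,n^{c(z)}A_z(k/n)\quad\text{locally uniformly in }k/n\in(z,s).\tag{5.4}$$
Take $O=(z-\delta,s')\cap[0,1]$, with $\delta$ small and $z<s'<s$.

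*Case (A).* Here $I=I_z$ near $\overline O$. Theorem 1 gives $p/W\le(n+1)e^{\varepsilon_n}$ there. Lemma 4 applies and proves (5.4).

*Case (B).* We use two results of Hill, Lane and Sudderth [HLS]. For continuous $\pi$ with $0<\pi<1$, the proportion converges almost surely to a fixed point. A fixed point at which $\pi(y)-y$ changes sign from positive to negative is the limit with positive probability. Hence $p_*:=\mathbb P(X_n/n\to z)>0$. Since $z-\delta$ is not a fixed point, we also have
$$q_M:=\mathbb P\big(\exists\, m,m'\ge M:\ X_m/m\le z-\delta<X_{m'}/m'\big)\to0\quad\text{as }M\to\infty.$$

Let $G_n(k)$ be the probability that $X_n=k$ and $X_m>(z-\delta)m$ for all $M\le m\le n$. Put $F_n=p_n-G_n$.

For $n>M$, the function $G/W$ satisfies the same recursion in $\mathcal O$. It is positive there, as one sees by adding all balls of colour $1$ first. It vanishes at exit points on the left. At exit points on the right it is at most $e^{o(n)}$, by Theorem 1. So Lemma 4 gives (5.4) for $G$, with a constant $C^{(M)}>0$ that is nondecreasing in $M$.

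To control $F$, we show that
$$F_n(k)\,G_n(k')\le F_n(k')\,G_n(k)\qquad(k'\le k).\tag{5.5}$$
Take a path $\Gamma$ counted by $F_n(k)$ and a path $\Gamma'$ counted by $G_n(k')$. At the last time when $\Gamma$ violates the constraint, it is strictly below $\Gamma'$. At time $n$ it is weakly above $\Gamma'$. So the paths meet after that violation. Exchange their portions after their last meeting. This map is injective, preserves the product of the two path probabilities, and produces a pair counted by the right side of (5.5).

Sum (5.5) over $(z-\delta)n<k'\le k$. For large $M$, and $k/n$ in a compact subset of $(z,s)$, this gives
$$\frac{F_n(k)}{G_n(k)}\le\frac{q_M}{\mathbb P((z-\delta)n<X_n\le k)-q_M}\le\frac{q_M}{p_*-q_M}+o(1).$$
So every limit point of $p_n(k)/(W_n(k)n^{c(z)}A_z(k/n))$ lies in the interval $[C^{(M)},\,C^{(M)}p_*/(p_*-q_M)]$. Letting $M\to\infty$ proves (5.4).

The constant $C_z'$ does not depend on $s$. In case (A) it is determined by the limit along $k/n\to z$. If (A) fails, minimizers leave $z$ on one side only, and the corresponding intervals overlap.

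### 5.4 Proof of (1.2)

Let $k/n\to s$ and put $n'=\lfloor n/2\rfloor$. For a minimizer $\varphi$ with well $z$, let $\mathcal T_z$ be the event
$$\Big|\frac{X_m}m-\frac{\varphi(m/n)}{m/n}\Big|\le\delta\quad\text{for all }n'\le m\le n.$$
For small $\delta$, this tube lies in a compact subinterval of $O_z$. Its section at level $n'$ lies in a compact interval strictly between $z$ and $s$. In particular, the tubes of two different minimizers are disjoint.

Iterating the recursion from level $n$ to level $n'$ gives
$$\frac{\mathbb P(\mathcal T_z,\ X_n=k)}{W_n(k)}=\mathbb E\Big[\mathbf 1_{\{Y\text{ stays in the tube}\}}\,\frac{p_{n'}(Y_{n'})}{W_{n'}(Y_{n'})}\prod_{n'<m\le n}w(Y_m)\Big].$$
Apply (3.2) with an interval $O$ containing $z$ and the tube. It shows that the backward chain follows $\Phi_ts$, $0\le t\le\log2$, uniformly in probability. This flow line is the centre of the tube. The product is bounded and converges in probability to
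$$\exp\int_0^{\log2}c(\Phi_ts)\,dt=2^{c(z)}\frac{A_z(s)}{A_z(\Phi_{\log2}s)} .$$
Using (5.4) at level $n'$, and then Stirling's formula, we obtain
$$\mathbb P(\mathcal T_z,\ X_n=k)\sim C_z'\,W_n(k)\,n^{c(z)}A_z(s)\sim\frac{C_zA_z(s)}{\sqrt{s(1-s)}}\,n^{-\alpha_z}e^{-nI_z(k/n)}.$$

Finally, compare $\{\chi_n\in B\}$ with the union of the tubes of the minimizers in $B$. The two events agree whenever $\chi_n$ lies in a fixed small neighbourhood of the set of minimizers. By the LDP upper bound and compactness, their symmetric difference, intersected with $\{X_n=k\}$, has probability at most $e^{-n(I(s)+\kappa)}$ for large $n$. This is negligible because $I_z(k/n)\to I(s)$. This proves (1.2).

### 5.5 The conditions (G1) and (G2)

**Monotone urn functions.** If $\pi'$ has no zeros and $\pi'\ne1$ at the fixed points, then (G1) holds. If $\pi'<0$, there is only one well, so there is no connection.

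If $\pi'>0$, every interior well $z$ is a fixed point with $\pi'(z)>1$. Suppose a connection reaches $z$, say from the left. Along it $J\ge0$, because $J$ is the cost of a path, and $J\to0$ as $y\uparrow z$. But near $z$ we have $v>y>\pi(y)$, so $J$ is strictly increasing by (5.1). This is a contradiction, so (G2) holds.

**Genericity.** Condition (G1) is open. It is dense by Sard's theorem. First add a small linear function to make the critical points of $\pi$ interior and nondegenerate. Then add a small constant to make the fixed points transversal and distinct from the critical points.

Near a function satisfying (G1), there are finitely many wells and they vary continuously. Fix two of them, say $z'<z$ with $z$ interior; the other order is symmetric. Let $\mathcal C$ be the set of urn functions in this neighbourhood that have a connection from $z'$ to $z$ off the curve $v=\pi(y)$. It suffices to show that $\mathcal C$ is locally closed with empty interior, since it is then nowhere dense.

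Let $\pi\in\mathcal C$, and choose $[y_1,y_2]\subset(z',z)$. For nearby urn functions, the unstable branch of $z'$ remains a graph up to $y_2$, and the stable branch of $z$ remains a graph back to $y_2$. Their heights at $y_2$ vary continuously, by the stable manifold theorem, and stay away from the invariant curve. So near $\pi$, the set $\mathcal C$ is the zero set of the difference of these heights. Thus $\mathcal C$ is locally closed.

Now perturb $\pi$ to $\pi+\epsilon q$, where $q\ge0$ is a nonzero smooth function supported in $(y_1,y_2)$. This changes neither the unstable branch before $y_1$ nor the stable branch after $y_2$. Put $\lambda=\operatorname{logit}v-\theta$. By the definition of $J$ and (5.1),
$$J=y\lambda-\log(1-\pi+\pi e^\lambda),\qquad \frac{dJ}{dy}=\lambda .$$
Since $\partial J/\partial\lambda=y-v\ne0$, the first equation can be solved near the connection as $\lambda=\Lambda(y,J,\pi)$. The connection is disjoint from the invariant curve $\lambda=0$, so $\partial_\pi\Lambda$ is nonzero and of constant sign along it.

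The variation $j=\partial_\epsilon J|_{\epsilon=0}$ along the unstable branch solves
$$j'=(\partial_J\Lambda)\,j+(\partial_\pi\Lambda)\,q,\qquad j(y_1)=0.$$
Hence $j(y_2)\ne0$. The unstable height at $y_2$ therefore changes, and the connection breaks for all small $\epsilon\ne0$. So $\mathcal C$ has empty interior. This completes the proof of Theorem 2. ∎
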